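\documentclass[12pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{atheo}{Theorem}
\renewcommand{\theatheo}{\Alph{atheo}}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ho}{\hat{\Omega}}
\newcommand{\Hd}{\mathcal{H}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Invariant tori and the linear speed-up of KPP fronts by incompressible flows}
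\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the periodic incompressible flows in dimensions $N\geq3$ which increase the minimal KPP front speed linearly in their amplitude. The main step is a structure theorem on the three-dimensional torus: if the stagnation points of a $C^1$ incompressible flow are nondegenerate, then almost every level set of every $H^1$ first integral is a disjoint union of invariant tori. In particular, first integrals are constant on the closure of each streamline, with no assumption of ergodicity. For these flows, the speed-up is linear if and only if the regions bounded by invariant tori and carrying a nonzero flux have boundaries of positive modulus. The linear rate is given by a min--max formula over regions bounded by invariant tori. For arbitrary flows in any dimension, the criterion and the formula hold with invariant sets of finite perimeter. We show by examples that tori do not suffice when stagnation points are degenerate, and that closed hypersurfaces do not suffice in any dimension $N\geq4$.
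\end{abstract}

\noindent\textbf{AMS subject classifications.} 35K57, 35Q35, 37C10, 46E35, 49Q15.

\medskip
\noindent\textbf{Keywords.} KPP fronts, large advection, Sobolev first integrals, invariant tori, modulus of a family of surfaces.

\section{Introduction}

The aim of this paper is to decide, from the geometry of its streamlines, whether a strong incompressible flow accelerates KPP fronts at the largest possible rate. The equation is
\begin{equation}\label{rad}
\left\{\begin{array}{ll}
u_t+Mq(x)\cdot\nabla u=\nabla\cdot(A(x)\nabla u)+f(x,u)&\text{in }\R\times\Omega,\\[2pt]
\nu\cdot A\nabla u=0&\text{on }\R\times\partial\Omega,
\end{array}\right.
\end{equation}
where $\Omega\subseteq\R^N$ is a periodic domain with outer normal $\nu$, and the amplitude $M$ is large.

For the homogeneous equation $u_t=\Delta u+f(u)$ of Kolmogorov, Petrovsky and Piskunov \cite{KPP}, the slowest front has speed $2\sqrt{f'(0)}$. A flow can raise this speed by at most a multiple of $M$. In the plane, the flows which attain the linear rate are recognized by their streamlines. In higher dimensions there is no stream function, streamlines may be chaotic, and geometric criteria have been available for special classes of flows only.

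\subsection{The periodic framework}\label{framework}

We work in the setting of El Smaily and Kirsch \cite{EK2}. The domain $\Omega$ is open, connected and of class $C^3$. It is invariant under a lattice
\[
\Gamma=L_1\Z\times\cdots\times L_d\Z\times\{0\}^{N-d},\qquad 1\leq d\leq N,
\]
and bounded in the last $N-d$ variables. All coefficients are $\Gamma$-periodic. \emph{Sets, functions, integrals and streamlines are considered in the quotient $\ho=\Omega/\Gamma$}, which we write $\T^N$ when $\Omega=\R^N$.

The matrix $A\in C^{2,\delta}(\overline\Omega)$ is symmetric and uniformly elliptic. The reaction $f\in C^{1,\delta}(\overline\Omega\times[0,1])$ vanishes at $u=0$ and $u=1$, is nonincreasing in $u$ near $u=1$, and satisfies
\[
0<f(x,u)\leq\zeta(x)u\quad\text{for }0<u<1,\qquad \zeta(x):=f_u(x,0)>0.
\]
The field $q\in C^{1,\delta}(\overline\Omega)$ satisfies
\begin{equation}\label{cq}
\nabla\cdot q=0,\qquad q\cdot\nu=0\text{ on }\partial\Omega,\qquad\int_{\ho}q=0.
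\end{equation}
Its flow $\Phi_s$ consists of volume-preserving $C^1$ diffeomorphisms of $\ho$. We fix a unit vector $e\in\R^d\times\{0\}^{N-d}$. (The drift has the opposite sign in \cite{EK2}. Our criterion is unchanged when $q$ is replaced by $-q$.)

\subsection{Known results on the minimal speed}

Pulsating fronts of \eqref{rad} in the direction $e$ exist exactly for the speeds $c\geq c^*(M,e)$, see \cite{BH}. We use two results about this minimal speed.

\begin{atheo}[Berestycki, Hamel and Nadirashvili \cite{BHN1}]\label{thA}
One has $c^*(M,e)=\min_{\mu>0}k(\mu)/\mu$, where $k(\mu)$ is the eigenvalue for which the problem
\begin{multline}\label{eigen}
\nabla\cdot(A\nabla\psi)-2\mu e\cdot A\nabla\psi-Mq\cdot\nabla\psi\\
+\big[\mu^2e\cdot Ae-\mu\nabla\cdot(Ae)+\mu Mq\cdot e+\zeta\big]\psi=k(\mu)\psi,
\end{multline}
with $\nu\cdot A\nabla\psi=\mu(\nu\cdot Ae)\psi$ on $\partial\Omega$, has a positive periodic solution $\psi\in C^2(\overline\Omega)$.
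\end{atheo}

\begin{defin}[First integrals]
The space of first integrals of $q$ is
\[
\I=\{w\in H^1(\ho):\ q\cdot\nabla w=0\text{ a.e.}\}.
\]
\end{defin}

\begin{atheo}[Zlato\v{s} \cite{Zl}, El Smaily and Kirsch \cite{EK1}]\label{thB}
The limit $\ell(e):=\lim_{M\to\infty}c^*(M,e)/M$ exists, and
\begin{equation}\label{limit}
\ell(e)=\max\Big\{\int(q\cdot e)w^2:\ w\in\I,\ \int w^2=1,\ \int\nabla w\cdot A\nabla w\leq\int\zeta w^2\Big\}.
\end{equation}
\end{atheo}

The lower bound in \eqref{limit} goes back to \cite{BHN2}. We say that the speed-up is \emph{linear} if $\ell(e)>0$. As noted in \cite{Zl}, testing with multiples of $1\pm\eps w$ shows that
\begin{equation}\label{test}
\ell(e)>0\quad\text{whenever}\quad\int(q\cdot e)w\neq0\text{ for some }w\in\I.
\end{equation}

\subsection{The question of which flows give a linear speed-up}

Shear flows give a linear speed-up \cite{He}, while planar cellular flows give a speed of order $M^{1/4}$ \cite{NR}. For $N=2$, the speed-up is linear in some direction exactly when there is a periodic streamline which is unbounded in $\Omega$ \cite{EK1}.

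For $N\geq3$, the closest earlier work is \cite{EK2}. There El Smaily and Kirsch prove that first integrals are constant on ergodic components of positive measure. They then consider flows which are ergodic in two parallel round cylinders, carry opposite nonzero fluxes in them, and vanish elsewhere. If $N=3$ or $4$, the speed-up is linear if and only if the cylinders do not touch. If $N\geq5$, it is always linear.

In dimension three a single ballistic streamline is not enough, see \cite{XYZ}. In that paper, Xin, Yu and Zlato\v{s} suggest that the vortex tubes seen in simulations of the $1$-$1$-$1$ ABC flow produce a linear speed-up. Nearly integrable ABC flows are studied in \cite{MXYZ}.

Are such tubes necessary? The difficulty lies in the low regularity of the functions in \eqref{limit}. A compact regular level surface of a \emph{smooth} first integral is a torus if it contains no stagnation point, a fact which underlies Arnold's theorem on steady Euler flows \cite{Ar}. An $H^1$ function, however, can be unbounded in every ball, and its level sets can be dense. We prove that in dimension three the tori exist nevertheless, and that they determine $\ell(e)$.

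\section{Main results: invariant tori and the speed-up of KPP fronts}\label{results}

We write $|E|$ for Lebesgue measure and $\Hd^k$ for Hausdorff measure. The \emph{essential boundary} $\partial^*E$ is the set of points of $\ho$ at which $E$ has neither density $0$ nor density $1$. If $E$ has finite perimeter in $\ho$, its outer normal is denoted by $n_E$. A measurable set $E$ is \emph{invariant} if $|\Phi_s(E)\triangle E|=0$ for all $s$. For open sets and surfaces we require $\Phi_s(E)=E$. A stagnation point $p$ is \emph{nondegenerate} if $\det Dq(p)\neq0$.

\begin{defin}[Invariant tori and channels, $N=3$]
An \emph{invariant torus} is an invariant subset of $\ho$ which is homeomorphic to $\T^2$ and has finite $\Hd^2$ measure. A \emph{channel} is an invariant open subset of $\T^3$ whose boundary is a finite, possibly empty, union of disjoint invariant tori.
\end{defin}

Channels have finite perimeter. Our first two theorems require only that $q$ be $C^1$, divergence-free and tangent to the boundary. All proofs are given in Section \ref{proofs}.

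\begin{thm}\label{structure}
Let $N=3$ and $w\in\I$. For almost every $t$, the set $\partial^*\{w>t\}\cap\{q\neq0\}$ coincides, up to an $\Hd^2$-null set, with a countable disjoint union of connected, invariant, injectively immersed topological surfaces in $\{q\neq0\}$. We call them the leaves of level $t$. Leaves of different levels are disjoint. Every leaf whose closure contains no degenerate stagnation point and no point of $\partial\ho$ is an invariant torus.
\end{thm}

\begin{thm}\label{approx}
Let $\Omega=\R^3$, assume that all stagnation points of $q$ are nondegenerate, and let $w\in\I$.
\begin{enumerate}
\item[(a)] For almost every $t$ there are channels $U_n$, bounded by leaves of level $t$, such that $|U_n\triangle\{w>t\}|\to0$.
\item[(b)] The function $w$ is constant almost everywhere on the closure of each streamline.
\end{enumerate}
\end{thm}

Nondegeneracy of the stagnation points is an open and dense condition. An ergodic component lies, up to a null set, in the closure of one streamline. For these flows, part (b) therefore strengthens \cite[Theorem 1]{EK2} by replacing ergodicity with topological transitivity.

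The dimension enters through the following lemma, which we apply on discs transversal to the flow. An \emph{arc} is a homeomorphic image of $[0,1]$.

\begin{lem}\label{planar}
Let $v\in H^1(\R^2)$ have compact support. Call an arc $\gamma$ a $t$-arc if $\Hd^1(\gamma\setminus\partial^*\{v>t\})=0$.
\begin{enumerate}
\item[(a)] If $t\neq t'$, every $t$-arc is disjoint from every $t'$-arc.
\item[(b)] For almost every $t$ there are countably many pairwise disjoint Jordan curves $C_i$ of finite total length, and signs $\eps_i$, such that
\begin{equation}\label{jordan}
D\one_{\{v>t\}}=\sum_i\eps_iD\one_{\Int C_i},\qquad \Hd^1\Big(\partial^*\{v>t\}\,\triangle\bigcup_iC_i\Big)=0.
\end{equation}
The $t$-arcs are exactly the subarcs of the curves $C_i$.
\end{enumerate}
\end{lem}

\subsection{The KPP speed in a large advective field}

For $E\subseteq\ho$ of finite perimeter and a Borel function $\rho:\ho\to[0,\infty]$, define the \emph{flux} and the \emph{weighted perimeter}
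\[
F(E)=\int_Eq\cdot e,\qquad P_\rho(E)=\int_{\partial^*E}\rho\,\sqrt{n_E\cdot An_E}\;d\Hd^{N-1}.
\]

\begin{defin}[Exceptional families]
A family of sets of finite perimeter is \emph{exceptional} if there is a square integrable Borel function $\rho:\ho\to[0,\infty]$ such that $\int_{\partial^*E}\rho\,d\Hd^{N-1}=\infty$ for every member $E$.
\end{defin}

This is Fuglede's condition for the boundaries to have zero $2$-modulus \cite{Fu}. It involves neither $A$ nor $f$.

\begin{thm}\label{speed}
Under the assumptions of Subsection \ref{framework}, let $\F$ be one of the following families:
\begin{enumerate}
\item[(I)] all invariant sets of finite perimeter, for arbitrary $N$, $\Omega$ and $q$;
\item[(II)] all channels, when $\Omega=\R^3$ and the stagnation points of $q$ are nondegenerate.
\end{enumerate}
Then
\begin{equation}\label{criterion}
\ell(e)>0\quad\text{if and only if}\quad\{E\in\F:\ F(E)\neq0\}\text{ is not exceptional.}
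\end{equation}
Moreover,
\begin{equation}\label{minmax}
\ell(e)=\inf_{\lambda,\rho}\ \sup_{E\in\F,\ |E|>0}\ \frac{\lambda F(E)+\int_E(\zeta+\rho^2)-P_\rho(E)}{\lambda|E|},
\end{equation}
where $\lambda>0$ and $\rho$ ranges over the nonnegative square integrable Borel functions.
\end{thm}

Case (I) is a duality statement, in the spirit of Cheeger's inequality and of the duality between capacity and separating surfaces \cite{Zi}. It contains Theorems 3 and 4 of \cite{EK2}, which we extend to other shapes in Appendix \ref{cylinders}. Case (II) rests on Theorem \ref{structure} and is the three-dimensional counterpart of the planar criterion of \cite{EK1}.

\begin{cor}\label{cor}
Let $\Omega=\R^3$. In (a) and (b), assume that the stagnation points of $q$ are nondegenerate.
\begin{enumerate}
\item[(a)] If $\ell(e)>0$, there are pairwise disjoint invariant tori, each containing a loop with $\oint e\cdot dx\neq0$, whose union is not Lebesgue null.
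\item[(b)] If the closures of countably many streamlines cover almost all of $\T^3$, then $\ell(e)=0$ for every $e$. This holds in particular if one streamline is dense.
\item[(c)] Fix $A$, $f$ and $\eps>0$. Among the $C^{1,\delta}$ fields satisfying \eqref{cq}, those with $\sup_e\ell(e)<\eps$ contain a set which is open and dense for the $C^1$ topology.
\end{enumerate}
\end{cor}

\begin{rem}
Consider the ABC flow $q=(\sin z+\cos y,\ \sin x+\cos z,\ \sin y+\cos x)$. At a stagnation point all six sines and cosines equal $\pm1/\sqrt2$, and $\det Dq=2\cos x\cos y\cos z\neq0$. So the linear speed-up suggested in \cite{XYZ} can hold only if invariant tori which are unbounded in $\R^3$ occupy a positive volume. We do not decide whether they do.
\end{rem}

\begin{rem}
Let $K\subset\R$ have positive measure, and let $\Psi:\T^2\times K\to\T^3$ be bi-Lipschitz onto its image, as for the families of tori produced by KAM theory. If each $\Psi(\T^2\times\{\tau\})$ bounds a channel of nonzero flux, these channels are not exceptional, by Fubini's theorem. Hence $\ell(e)>0$. Rough tori need not produce first integrals: \cite[Section 2, Example 2]{SW} gives a smooth flow, of nonzero mean, whose invariant topological tori foliate $\T^3$ and whose $H^1$ first integrals are constant. We do not know whether, in case (II), the modulus condition can be replaced by a condition on volume.
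\end{rem}

\subsection{A comparison with higher dimensions and with degenerate flows}

One would like to have case (II) for all three-dimensional flows, and a version with closed hypersurfaces for all flows in higher dimensions. Both statements are false.

\begin{thm}\label{sharp}
Let $\Gamma=\Z^N$ and $e=e_1$.
\begin{enumerate}
\item[(a)] For every $N\geq4$ there is a $C^\infty$ field on $\T^N$ satisfying \eqref{cq} for which $\ell(e)>0$, although the union of two streamlines is dense. Its invariant open sets $U$ with $|\partial U|=0$ and $F(U)\neq0$ form an exceptional family.
\item[(b)] For every $N\geq4$ there is a nowhere vanishing divergence-free $C^\infty$ field on $\T^N$, of nonzero mean, with a dense streamline and a nonconstant first integral.
\item[(c)] There is a $C^\infty$ field on $\T^3$ satisfying \eqref{cq} for which $\ell(e)>0$, although every channel has zero flux.
\end{enumerate}
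\end{thm}

By part (b), Theorem \ref{approx}(b) fails in every dimension above three, even for flows without stagnation points.

\section{Proofs}\label{proofs}

We use the following standard facts, for which see \cite[Chapter 3]{AFP} and \cite{EG}. Sobolev functions are identified with their precise representatives, and $\Hd^{N-1}$-almost every point is a Lebesgue point. If $w\in H^1(\ho)$, then $E_t=\{w>t\}$ has finite perimeter for almost every $t$, and $|D\one_{E_t}|$ is the restriction of $\Hd^{N-1}$ to $\partial^*E_t$. For Borel $g\geq0$, the coarea formula reads
\begin{equation}\label{coarea}
\int_\R\int_{\partial^*E_t}g\,d\Hd^{N-1}dt=\int g\,|\nabla w|.
\end{equation}
For almost every $t$ we have $w=t$, $\nabla w\neq0$ and $n_{E_t}=-\nabla w/|\nabla w|$ at $\Hd^{N-1}$-almost every point of $\partial^*E_t$.

If $w\in\I$, smooth approximation gives $w\circ\Phi_s=w$ a.e., so each $E_t$ is invariant (see also \cite[Lemma 1]{EK2}). Diffeomorphisms preserve points of density $0$ and $1$. Hence $\Phi_s(\partial^*E_t)=\partial^*E_t$ exactly.

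\subsubsection*{Proof of Lemma \ref{planar}}

(a) We use the Courant--Lebesgue argument. Suppose that a $t$-arc and a $t'$-arc share a point $p$. Every small circle $S_r$ centered at $p$ meets both arcs. A given $\Hd^1$-null set misses $S_r$ for almost every $r$. So, for almost every small $r$, the circle contains Lebesgue points of $v$ lying in $\partial^*\{v>t\}$ and in $\partial^*\{v>t'\}$. At these points $v$ equals $t$ and $t'$ respectively. The precise representative is absolutely continuous on almost every $S_r$ (apply \cite[Section 4.9.2]{EG} in polar coordinates). Therefore
\[
|t-t'|^2\leq\Big(\int_{S_r}|\nabla v|\Big)^2\leq2\pi r\int_{S_r}|\nabla v|^2
\]
for almost every small $r$. Dividing by $r$ and integrating gives $t=t'$.

(b) By \cite[Corollary 1]{ACMM}, a bounded planar set $G$ of finite perimeter can be written as $\one_G=\sum\eps_i\one_{\Int C_i}$, where the $C_i$ are rectifiable Jordan curves whose lengths add up to the perimeter of $G$. In particular, the $C_i$ overlap only in $\Hd^1$-null sets, and their union is $\partial^*G$ up to such a set. Applying this to $\{v>t\}$ for $t>0$, and to its complement for $t<0$, gives \eqref{jordan} for almost every $t$. Subarcs of the $C_i$ are then $t$-arcs.

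A \emph{triod} is a union of three arcs which share one endpoint and are otherwise disjoint. By Moore's theorem \cite{Mo}, every family of pairwise disjoint triods in the plane is countable. (This theorem is applied to level sets of Lipschitz functions in \cite{ABC}, and of continuous Sobolev functions in \cite{Nt}.) By (a), only countably many levels $t$ admit a triod made of $t$-arcs. Discard these levels.

A $t$-arc which meets $C_i$ must now be contained in $C_i$. Otherwise it has a subarc meeting $C_i$ only at one endpoint, and this subarc forms a triod with two subarcs of $C_i$. Since the $C_i$ overlap in null sets, they are disjoint. Finally, each $t$-arc has positive $\Hd^1$ measure, so it meets some $C_i$ and lies in it.\hfill$\Box$

\subsubsection*{Proof of Theorem \ref{structure}}

Put $W=\{x\in\ho:q(x)\neq0\}$ and $\Sigma_t=\partial^*\{w>t\}$.

\step{Step 1: construction of the leaves.}
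A \emph{section} is a flat open disc $D$, together with some $\eps>0$, such that $(y,s)\mapsto\Phi_s(y)$ is a $C^1$ diffeomorphism from a neighborhood of $\overline D\times[-\eps,\eps]$ onto an open subset of $W$. The image of $D\times(-\eps,\eps)$ is its \emph{box}. Fix a countable family of sections whose boxes form a basis of the topology of $W$. Only these sections are used below.

In a box, $w(\Phi_sy)=v(y)$ with $v\in H^1(D)$. Extend $v$ to a compactly supported function in $H^1(\R^2)$. In the coordinates $(y,s)$, the set $\Sigma_t$ is $(D\cap\partial^*\{v>t\})\times(-\eps,\eps)$. We keep only the levels $t$ for which $\Hd^2(\Sigma_t)<\infty$ and Lemma \ref{planar}(b) holds in every section.

Call the connected components of the sets $C_i\cap D$ \emph{plaques}. They are disjoint, relatively closed in $D$, and of finite total length. A plaque is either a Jordan curve or an open arc with both ends on $\partial D$. Consequently,
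\begin{equation}\label{finite}
\begin{gathered}
\text{a compact subset of $D$ meets only finitely many plaques}\\
\text{which are not Jordan curves.}
\end{gathered}
\end{equation}
For a plaque $P$, call $\{\Phi_sy:y\in P,\ |s|<\eps\}$ a \emph{sheet}. Sheets are relatively closed in their boxes. Let $\Lambda_t$ be the union of all sheets in all boxes. By \eqref{jordan}, it equals $\Sigma_t\cap W$ up to an $\Hd^2$-null set.

Suppose that a streamline joins $y\in D$ to $y'\in D'$. Following the flow defines a $C^1$ diffeomorphism between neighborhoods of $y$ in $D$ and of $y'$ in $D'$. This map preserves $\Sigma_t$, so it takes $t$-arcs to $t$-arcs. By Lemma \ref{planar}(b), it takes a short open subarc of a plaque onto an open subarc of a single plaque.

It follows that $\Lambda_t$ is invariant, and that its intersection with any box is the union of the sheets of that box. It also follows that the sheets, with their product topologies, fit together as open subsets of a topological surface with underlying set $\Lambda_t$. We call its topology the \emph{leaf topology}. It is second countable and at least as fine as the induced topology, and the flow is continuous for it. The leaves are its connected components. They are invariant and countable in number. By Lemma \ref{planar}(a), the sets $\Lambda_t$ are pairwise disjoint.

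\step{Step 2: recurrence on almost every level.}
Let $m_t$ be the measure $|\nabla w|^{-1}\Hd^2$ on $\Sigma_t$. By \eqref{coarea},
\[
\int_\R h(t)\int\phi\,dm_t\,dt=\int_{\{\nabla w\neq0\}}h(w)\,\phi
\]
for bounded Borel $h$ and bounded continuous $\phi$. Thus $m_t$ is finite for almost every $t$. The function $w$, the set $\{\nabla w\neq0\}$ and the volume are invariant, so the right-hand side is unchanged when $\phi$ is replaced by $\phi\circ\Phi_1$. Let $\phi$ range over a countable dense set of continuous functions on the closure of $\ho$. We find that $m_t$ is $\Phi_1$-invariant for almost every $t$, and we keep only these levels.

For a plaque $P$, the set $\{\Phi_sy:y\in P,\ 0\leq s\leq1/2\}$ has positive $m_t$ measure. By Poincar\'e's recurrence theorem it meets its image under $\Phi_n$ for some integer $n\geq1$. Hence
\begin{equation}\label{return}
\text{every plaque contains a point which returns to it at a positive time.}
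\end{equation}

\step{Step 3: for almost every $t$, no streamline in $\Lambda_t$ converges to a nondegenerate stagnation point, in either direction of time.}
Such points are isolated, hence countable, so it suffices to treat one of them, say $p\in\ho$. The matrix $Dq(p)$ has zero trace and nonzero determinant, so it has no purely imaginary eigenvalue, and $p$ is a saddle. After reversing time if necessary, its unstable manifold is one-dimensional. By the Hartman--Grobman theorem there are continuous coordinates $(\xi,\eta)\in\R^2\times\R$ near $p$, covering $\{|\xi|\leq1,|\eta|\leq1\}$, in which
\begin{equation}\label{saddle}
\Phi_s(\xi,\eta)=(\mathrm e^{-s}\xi,\mathrm e^{s}\eta).
\end{equation}
The unstable manifold consists of $p$ and the streamlines through $p_\pm=(0,\pm1)$. Since the $\Lambda_t$ are disjoint, we have $p_\pm\notin\Lambda_t$ after discarding at most two levels. The stable manifold $W^s$ is Lebesgue null. By \eqref{coarea} we may also assume that $\Hd^2(\Sigma_t\cap W^s)=0$.

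Suppose that $\Lambda_t$ meets $W^s$. Then some short subarc of a plaque lies in $\{|\xi|<1,|\eta|<1\}$ and meets $\{\eta=0\}$. It is not contained in $\{\eta=0\}$, since the flow would then sweep out a subset of $\Sigma_t\cap W^s$ of positive area. So it contains an arc $(\xi(\sigma),\eta(\sigma))$, $0\leq\sigma\leq1$, with $\eta(0)=0$ and, say, $\eta(\sigma)>0$ for $\sigma>0$. The path
\[
\beta(\sigma)=\Phi_{-\log\eta(\sigma)}\big(\xi(\sigma),\eta(\sigma)\big)=\big(\eta(\sigma)\xi(\sigma),1\big),\qquad0<\sigma\leq1,
\]
is continuous in the leaf topology, and it tends to $p_+$ in $\ho$ as $\sigma\to0$. For small $\sigma$ it stays in one box containing $p_+$. By connectedness it stays in one sheet of that box. The sheet is relatively closed, so $p_+\in\Lambda_t$. This is a contradiction.

\medskip
Now let $T$ be a leaf whose closure $\overline T$ contains no degenerate stagnation point and no boundary point. We show in Steps 4 and 5 that $T$ is compact in the leaf topology.

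\step{Step 4: the case where no plaque of $T$ is a Jordan curve.}
By \eqref{finite}, every point of $W$ has a neighborhood, inside some box, which meets only finitely many of the sheets of $T$ in that box. Hence $T$ is relatively closed in $W$, and its leaf topology is the induced one.

Suppose that points of $T$ converge to a stagnation point $p$, and use the coordinates \eqref{saddle}. By Step 3 these points have $\eta\neq0$. Their streamlines reach $\{|\eta|=1\}$ at points which accumulate at $p_+$ or $p_-$. Thus $p_+$ or $p_-$ belongs to $T$, which was excluded. So $\overline T\subset W$, and $T$ is compact.

\step{Step 5: the case where $T$ contains a plaque $\gamma$ which is a Jordan curve.}
We adapt a classical argument on return maps of surface flows (cf.\ \cite{Pe}). Finiteness of length takes the place of compactness of the surface.

For $y\in\gamma$, let $r(y)\in(0,\infty]$ be the first return time to $\gamma$. It is bounded below by a positive constant. It is lower semicontinuous because $\gamma$ is compact. It is upper semicontinuous because $\{\Phi_sy:y\in\gamma,\ |s|<a\}$ is open in $T$ for every $a>0$. Thus $\{r<\infty\}$ is open, and it is nonempty by \eqref{return}. We claim that it is all of $\gamma$.

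If not, there is a subarc $\{y_\sigma:0\leq\sigma\leq1\}$ of $\gamma$ with $r(y_0)=\infty$ and $r(y_\sigma)<\infty$ for $\sigma>0$. Set
\[
\mathcal S=\{(\sigma,s):0\leq\sigma\leq1,\ 0<s<r(y_\sigma)\},\qquad\pi(\sigma,s)=\Phi_s(y_\sigma).
\]
The map $\pi$ is injective on $\mathcal S$, since the backward streamline of $\pi(\sigma,s)$ first meets $\gamma$ after time $s$, at the point $y_\sigma$.

The $\omega$-limit set of $y_0$ is a nonempty connected subset of $\overline T$. If it consisted of stagnation points, it would be a single nondegenerate one, contrary to Step 3. So it contains a point $z\in W$. Moving $z$ along its streamline, we may assume that $z$ lies on a section $D'$ with $\overline{D'}\cap\gamma=\emptyset$. There are then times $s_n\to\infty$ such that $\pi(0,s_n)\in D'$ and $\pi(0,s_n)\to z$.

By transversality, $\mathcal S\cap\pi^{-1}(D')$ is locally the graph of a continuous function of $\sigma$. Its component $J_n$ through $(0,s_n)$ is therefore a graph over $[0,1]$ or over an interval $[0,b_n)$ with $0<b_n\leq1$. The $J_n$ are pairwise disjoint. Only finitely many of them reach $\sigma=1$, because the streamline of $y_1$ crosses $D'$ only finitely often before time $r(y_1)$.

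Consider one of the remaining components. Since $r(y_\sigma)$ is finite and continuous at $\sigma=b_n$, the graph $J_n$ has a limit point $(b_n,\tau)$ with $0\leq\tau\leq r(y_{b_n})$. Its image lies in $\overline{D'}$, hence not in $\gamma$. So $(b_n,\tau)\in\mathcal S$. The image cannot lie in $D'$, for then $(b_n,\tau)$ would belong to $J_n$. It therefore lies on $\partial D'$.

Thus, for large $n$, the curves $\pi(J_n)$ have diameter at least $\frac12\dist(z,\partial D')$. They are pairwise disjoint subsets of $\Lambda_t\cap D'$, which has finite length. This contradiction proves the claim.

The return map $y\mapsto\Phi_{r(y)}y$ is now a continuous injection of the circle $\gamma$ into itself, so it is onto. The union of the streamlines through $\gamma$ is then $\{\Phi_sy:y\in\gamma,\ 0\leq s\leq r(y)\}$. This set is both open and compact in $T$, so it equals $T$.

\step{Step 6: a compact leaf is a torus.}
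A compact leaf $T$ is embedded. Near each of its points it coincides, in box coordinates, with $C_i\times(-\eps,\eps)$ for one curve $C_i$. By the Schoenflies theorem it is locally flat. Let $\nu_T$ be the restriction of the measure $D\one_{\{w>t\}}$ to $T$. By \eqref{jordan} and a $C^1$ change of variables, near each point of $T$ we have
\begin{equation}\label{local}
\nu_T=D\varphi,\qquad\text{where }\varphi(\Phi_sy)=\eps_i\one_{\Int C_i}(y).
\end{equation}
The function $\varphi$ takes two consecutive integer values, one on each side of $T$. Two such functions differ locally by a constant, so the side with the larger value is defined consistently along $T$. Thus $T$ is two-sided, and hence orientable.

For small $s>0$, the map $\Phi_s:T\to T$ is homotopic to the identity and has no fixed point. By the Lefschetz theorem, $T$ has Euler characteristic zero. So $T$ is a torus, and $\Hd^2(T)\leq\Hd^2(\Sigma_t)<\infty$.\hfill$\Box$

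\subsubsection*{Proof of Theorem \ref{approx}}

(a) There are finitely many stagnation points. By Theorem \ref{structure}, for almost every $t$ the leaves of level $t$ are disjoint invariant tori $T_1,T_2,\dots$, and
\[
D\one_{E_t}=\sum_j\nu_{T_j},\qquad\sum_j\Hd^2(T_j)<\infty.
\]
The measure $\nu_{T_j}$ has the local primitives \eqref{local} near $T_j$, and the primitive $0$ elsewhere. Since $\R^3$ is simply connected, its lift has a global integer-valued primitive $\varphi_j$, which is locally constant off the lift of $T_j$.

For $k\in\Gamma$, the difference $\varphi_j(x+k)-\varphi_j(x)$ is an integer independent of $x$ and additive in $k$. It thus equals $\kappa_j\cdot k$ for a vector $\kappa_j$ of the dual lattice. The function $\varphi_j-\kappa_j\cdot x$ is periodic, so $|\T^3|\,\kappa_j=\nu_{T_j}(\T^3)$. It follows that $\sum|\kappa_j|<\infty$ and $\sum\kappa_j=0$. Since the dual lattice is discrete, only finitely many $\kappa_j$ are nonzero. Hence $\theta_n=\sum_{j\leq n}\varphi_j$ is periodic for large $n$.

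Let $a_n$ be an integer median of $\theta_n-\one_{E_t}$. The Poincar\'e inequality in $BV(\T^3)$ gives
\[
\|\theta_n-a_n-\one_{E_t}\|_{L^1}\leq C\sum_{j>n}\Hd^2(T_j)\longrightarrow0.
\]
Put $U_n=\{x\notin T_1\cup\dots\cup T_n:\ \theta_n(x)>a_n\}$. All values involved are integers, so $|U_n\triangle E_t|$ is at most the left-hand side. The set $U_n$ is a union of components of $\T^3\setminus(T_1\cup\dots\cup T_n)$, so it is open and invariant. By local flatness, $\partial U_n\cap T_j$ is open and closed in $T_j$. Thus $\partial U_n$ is a union of some of $T_1,\dots,T_n$, and $U_n$ is a channel.

(b) Let $K$ be the closure of a streamline. We may assume that $|K|>0$. The streamline is not contained in the closed null set $\partial U_n$, so by invariance it avoids that set. It therefore lies in $U_n$ or outside $\overline{U_n}$, and $|K\cap U_n|\in\{0,|K|\}$. Letting $n\to\infty$ gives $|K\cap E_t|\in\{0,|K|\}$ for almost every $t$. Hence $w$ is constant a.e.\ on $K$.\hfill$\Box$

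\subsubsection*{Proof of Theorem \ref{speed}}

Both families have the following property. If $v\in\I$ and $E_t=\{v>t\}$, then for almost every $t$ there are $U_n\in\F$ such that
\begin{equation}\label{rich}
|U_n\triangle E_t|\to0,\qquad P_\rho(U_n)\leq P_\rho(E_t)\quad\text{for all }\rho.
\end{equation}
In case (I), take $U_n=E_t$. In case (II), use Theorem \ref{approx}(a) and the fact that the normals of two sets of finite perimeter agree up to sign almost everywhere on their common essential boundary. We also note that, for invariant $E$ and periodic $\phi\in C^1(\overline\Omega)$,
\begin{equation}\label{inv}
\int_Eq\cdot\nabla\phi=\frac{d}{ds}\Big|_{s=0}\int_E\phi\circ\Phi_s=0.
\end{equation}

\step{Step 1: the right-hand side of \eqref{minmax} is at most $\ell(e)$.}
Fix $M>0$. Let $\mu$ attain the minimum in Theorem \ref{thA}, with eigenfunction $\psi$, and put
\[
\xi=\nabla\log\psi-\mu e,\quad\rho_M=\sqrt{\xi\cdot A\xi},\quad\lambda_M=\mu M,\quad c_M=c^*(M,e)/M.
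\]
Then $k(\mu)=\lambda_Mc_M$. Dividing \eqref{eigen} by $\psi$, we obtain
\[
\nabla\cdot(A\xi)+\rho_M^2-Mq\cdot\nabla\log\psi+\lambda_Mq\cdot e+\zeta=\lambda_Mc_M,
\]
with $\nu\cdot A\xi=0$ on $\partial\Omega$. Integrate over an invariant set $E$ of finite perimeter. By \eqref{inv}, the Gauss--Green formula and the Cauchy--Schwarz inequality,
\begin{equation}\label{key}
\lambda_MF(E)+\int_E(\zeta+\rho_M^2)-\lambda_Mc_M|E|=-\int_{\partial^*E}A\xi\cdot n_E\,d\Hd^{N-1}\leq P_{\rho_M}(E).
\end{equation}
So the right-hand side of \eqref{minmax} is at most $c_M$, which tends to $\ell(e)$.

\step{Step 2: the opposite inequality.}
Fix $\lambda$ and $\rho$ for which the supremum $c$ in \eqref{minmax} is finite. Put $g=\lambda(q\cdot e-c)+\zeta+\rho^2\in L^1$. Then $\int_Eg\leq P_\rho(E)$ for all $E\in\F$.

Let $w$ be a maximizer in \eqref{limit}, and set $w_j=\min(|w|,j)$ and $v=w_j^2\in\I$. By \eqref{rich}, we have $\int_{E_t}g\leq P_\rho(E_t)$ for almost every $t$. The coarea formula then gives
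\[
\int gw_j^2=\int_0^\infty\!\!\int_{E_t}g\,dx\,dt\leq\int\rho\sqrt{\nabla v\cdot A\nabla v}\leq\int\rho^2w_j^2+\int\nabla w_j\cdot A\nabla w_j.
\]
Subtract the finite quantity $\int\rho^2w_j^2$ and let $j\to\infty$. This yields
\[
\lambda(\ell(e)-c)\leq\int\nabla w\cdot A\nabla w-\int\zeta w^2\leq0,
\]
which proves \eqref{minmax}.

\step{Step 3: the criterion.}
Suppose that $\{E\in\F:F(E)\neq0\}$ is exceptional, with weight $\rho$. Let $v=w_j^2$ be as above. Since $\rho|\nabla v|\in L^1$, we have $P_\rho(E_t)<\infty$ for almost every $t$. The sets $U_n$ in \eqref{rich} then have zero flux, so $F(E_t)=0$. Integrating in $t$ gives $\int(q\cdot e)w_j^2=0$. Letting $j\to\infty$, we get $\ell(e)=0$.

Conversely, suppose that $c_M\to0$. Taking $E=\ho$ in \eqref{key} gives $\int\zeta+\int\rho_M^2=\lambda_Mc_M|\ho|$. Hence $\sigma_M=\rho_M/\lambda_M$ satisfies
\[
\int\sigma_M^2\leq\frac{c_M|\ho|}{\lambda_M}\leq\frac{c_M^2|\ho|^2}{\int\zeta}.
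\]
Apply \eqref{key} to $E$ and to its complement, which has the opposite flux. We obtain
\[
P_{\sigma_M}(E)\geq|F(E)|-c_M|\ho|.
\]
Choose amplitudes $M_j$ with $\sum c_{M_j}<\infty$. Then $\rho=\sum\sigma_{M_j}$ is square integrable, and $P_\rho(E)=\infty$ for every $E\in\F$ with $F(E)\neq0$.\hfill$\Box$

\subsubsection*{Proof of Corollary \ref{cor}}

(a) We first show that a channel $U$ has zero flux if $\oint e\cdot dx=0$ for every loop in $\partial U$. In that case there is a function $\phi$ on $\partial U$ which is locally of the form $e\cdot x+\text{constant}$. By compactness, the formula $\phi(x)=\phi(x')+e\cdot(x-x')$, with $x'\in\partial U$ close to $x$, extends it consistently to a neighborhood of $\partial U$. After a cutoff, $\phi\in C^\infty(\T^3)$ and $\nabla\phi=e$ near $\partial U$.

The field $(e-\nabla\phi)\one_U$ is smooth and curl-free. It is therefore a constant vector plus the gradient of a periodic function, and by \eqref{cq} it is orthogonal to $q$ in $L^2$. Together with \eqref{inv}, this gives $F(U)=0$.

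Now let $\ell(e)>0$, and choose $v=w_j^2$ as above with $\int(q\cdot e)v>0$. Then $F(E_t)\neq0$ for a set of levels of positive measure. By Theorem \ref{approx}(a) and the preceding argument, almost every such level has a leaf containing a loop with $\oint e\cdot dx\neq0$. These tori are pairwise disjoint. If they all lay in a Borel null set $B$, then \eqref{coarea} with $g=\one_B$ would force almost all of them to have zero area, which is impossible.

(b) By Theorem \ref{approx}(b), every $w\in\I$ takes only countably many values outside a null set. So $\nabla w=0$ a.e., $w$ is constant, and $\ell(e)=0$ by \eqref{limit}.

(c) There is a residual set $\mathcal R$ of divergence-free $C^1$ fields of zero mean on $\T^3$ which have a dense streamline and only hyperbolic stagnation points. This is Bessa's theorem \cite{Be}, in the form for exact fields given in \cite[Section 2, Step 3]{EPT}. By Theorem \ref{approx}(b), the first integrals of any $q_0\in\mathcal R$ are constant.

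Let $q_n\to q_0$ in $C^1$, where $q_n\in C^{1,\delta}$ satisfies \eqref{cq}. Let $w_n$ be a maximizer in \eqref{limit} for $q_n$ and an arbitrary direction $e^{(n)}$. The sequence $w_n$ is bounded in $H^1$, and each of its weak limit points is a first integral of $q_0$, hence a constant. By Rellich's theorem, $\int(q_n\cdot e^{(n)})w_n^2\to0$. Thus $\sup_e\ell(e)<\eps$ in a $C^1$ neighborhood of each $q_0\in\mathcal R$. The union of these neighborhoods is open and dense, and smooth fields are dense by mollification.\hfill$\Box$

\subsubsection*{Proof of Theorem \ref{sharp}}

For (a) and (b) we use the approximation by conjugation method of Anosov and Katok \cite{AK}. The conjugacies are supported near sets of zero capacity, which keeps a first integral under control in $H^1$.

Let $m=N-1\geq3$ and $Q=\T^m\times[0,1]$, with coordinates $(x,Y)$. Put $Q_0=\T^m\times\{1/2\}$. Fix a nonzero function $g=g(Y)\geq0$ in $C_c^\infty(0,1)$. A set is \emph{$a$-dense} if every point of $Q$ is at distance less than $a$ from it.

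\step{Step 1: the conjugacies.}
Let $\omega\in\mathbb Q^m\setminus\{0\}$ and $a>0$. We construct smooth volume-preserving diffeomorphisms $h_j$ of $Q$, equal to the identity outside a fixed compact subset of the interior, such that:
\begin{itemize}
\item $h_j$ commutes with the translations in the direction $(\omega,0)$;
\item $h_j(Q_0)$ is $a$-dense;
\item $g\circ h_j^{-1}\to g$ in $H^1(Q)$.
\end{itemize}

After an automorphism of $\T^m$ and a change of $a$, we may assume that $\omega$ is parallel to $e_1$. The maps $h_j$ will act only on $(x_2,\dots,x_m,Y)$, independently of $x_1$. In the space of these variables, choose a finite $a$-dense set of interior points with $Y\neq1/2$ and with distinct coordinates $x_3$. Join each point to $\{Y=1/2\}$ by a segment in the $Y$ direction. Take the circle which has this segment as a diameter and is parallel to the $(x_2,Y)$ plane. These circles are disjoint and lie in the interior.

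A circle has codimension $m-1\geq2$. Logarithmic cutoffs therefore give smooth functions $0\leq\chi_j\leq1$ of the distance to it, equal to $1$ near it, with supports shrinking to it, and with $\|\nabla\chi_j\|_{L^2}\to0$. Near each circle, let $h_j$ rotate the variables $(x_2,Y)$ about the center by the angle $\pi\chi_j$. Elsewhere let $h_j$ be the identity.

Since $\chi_j$ is invariant under these rotations, $h_j$ is a volume-preserving diffeomorphism. It exchanges the endpoints of each diameter, so $h_j(Q_0)$ is $a$-dense. Finally, $|Dh_j^{-1}|\leq C(1+|\nabla\chi_j|)$, and $h_j$ is the identity outside a set whose volume tends to zero. This gives the convergence in $H^1$.

\step{Step 2: the iteration, and part (b).}
We choose diffeomorphisms $H_n$ and vectors $\omega_n\in\mathbb Q^m\setminus\{0\}$, starting from $H_0=\mathrm{id}$ and $\omega_0=e_1$. Set
\[
X_n=(H_n)_*(\omega_n,0),\qquad G_n=g\circ H_n^{-1},
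\]
so that $X_n\cdot\nabla G_n=0$. Let $B(y)=\sin^2\pi y$. Define $w_n$ on $\T^m\times\T$ by $w_n(x,y)=G_n(x,B(y))$ for $0<y<1/2$, and $w_n=0$ elsewhere.

Given $H_n$, $\omega_n$ and any $\eps_n>0$, apply Step 1 with $\omega=\omega_n$ and put $H_{n+1}=H_n\circ h_j$. For $a$ small and then $j$ large, the set $H_{n+1}(Q_0)$ is $\frac1{n+1}$-dense, and
\[
\|G_{n+1}-G_n\|_{H^1}+\|w_{n+1}-w_n\|_{H^1}<\eps_n.
\]
For the second term we use that $G_{n+1}-G_n$ is supported in a compact subset of the interior which does not depend on $j$.

By commutation, $(H_{n+1})_*(\omega_n,0)=X_n$. Choose a vector with rationally independent coordinates very close to $\omega_n$. Its linear flow is minimal on $Q_0$. Approximating it by a rational vector $\omega_{n+1}$, we arrange that $\|X_{n+1}-X_n\|_{C^{n+1}}<\eps_n$ and that $X_{n+1}$ has a compact orbit segment which is $\frac1{n+1}$-dense. The last property is stable under $C^1$-small perturbations.

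If the $\eps_n$ decrease fast enough, then $X_n\to X$ in $C^\infty$, and $G_n\to G$ and $w_n\to w$ in $H^1$. The field $X$ is divergence-free and tangent to $\partial Q$, and it has a $\frac1n$-dense streamline for every $n$. By closeness to $X_0$ and $G_0$, we also have
\[
X\cdot e_1>0,\qquad G\text{ is nonconstant},\qquad\int_Q(X\cdot e_1)G>0.
\]
The streamlines through any nonempty open set form a dense open set. By Baire's theorem, $X$ has a dense streamline. Near $\partial Q$ we have $X_n=(\omega_n,0)$ and $G_n=0$. So $X$ and $G$ descend to $\T^N$ when $Y=0$ is identified with $Y=1$. Since $X\cdot\nabla G=0$, this proves (b).

\step{Step 3: part (a).}
Write $X=(X',X^Y)$ and define on $\T^m\times\T$
\[
q(x,y)=\big(B'(y)\,X'(x,B(y)),\ X^Y(x,B(y))\big).
\]
Then $\nabla\cdot q=B'\,(\nabla\cdot X)=0$. The first $m$ components of $q$ have zero integral in $y$. The quantity $\int_{\T^m}X^Y(x,Y)\,dx$ is independent of $Y$ and vanishes at $Y=0$, so the last component has zero mean too. Thus \eqref{cq} holds.

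The same formula applied to $X_n$ gives a field which has $w_n$ as a first integral. Passing to the limit, $w\in\I$ and $\int(q\cdot e_1)w=\int_Q(X\cdot e_1)G>0$. So $\ell(e_1)>0$ by \eqref{test}.

The field $q$ vanishes on $Z=\{y=0\}\cup\{y=1/2\}$. On each of the two components of the complement of $Z$, the map $(x,y)\mapsto(x,B(y))$ is a diffeomorphism onto the interior of $Q$ which sends $q$ to $B'X$. Hence each component contains a streamline which is dense in it.

Let $U$ be open and invariant, with $|\partial U|=0$. If $U$ meets a component, it contains that streamline, and so it contains almost all of the component. If $F(U)\neq0$, this happens for exactly one component, and $\partial^*U=Z$. The weight equal to $\infty$ on $Z$ and to $0$ elsewhere shows that these sets are exceptional.

\step{Step 4: part (c).}
Let $S\subset\T^3$ be a smooth closed orientable surface of genus two which contains a loop with $\oint dx_1\neq0$. For example, take the boundary of a regular neighborhood of two intersecting coordinate circles. By Poincar\'e duality there is a harmonic $1$-form $\theta_0$ on $S$ with $\int_S\theta_0\wedge dx_1\neq0$. Put
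\[
\theta=\cos\alpha\;\theta_0+\sin\alpha\;{*\theta_0}.
\]
The foliations $\theta=0$ are the directional foliations of a translation surface. For all but countably many $\alpha$ there is no saddle connection, and then every leaf is dense in $S$ \cite[Section 1]{MT}. Fix such an $\alpha$, small enough that $\int_S\theta\wedge dx_1\neq0$.

Identify a tubular neighborhood of $S$ with $S\times(-2,2)$, and call the second coordinate $z$. Let $b(z)$ be smooth, odd, supported in $[-1,1]$ and positive on $(0,1)$. Define $q$ by
\[
\iota_q(dx_1\wedge dx_2\wedge dx_3)=b(z)\,dz\wedge\theta,
\]
extended by zero. This form is exact, because $b$ has a compactly supported primitive. So \eqref{cq} holds. The function $w=b(z)$ is a first integral, and
\[
\int(q\cdot e_1)w=\pm\int b^2dz\int_S\theta\wedge dx_1\neq0.
\]
Hence $\ell(e_1)>0$.

Every nonconstant streamline is dense in a surface $S\times\{z\}$. By invariance of domain, a torus cannot contain a surface of genus two. So the boundary of a channel $U$ consists of stagnation points. The set $\{q\neq0\}$ has two components, one in $\{0<z<1\}$ and one in $\{-1<z<0\}$. Each is contained in $U$ or disjoint from it. If $U$ contained exactly one of them, then $S\times\{0\}$ would lie in $\partial U$, hence in a torus. So $U$ contains both or neither, and $F(U)=0$.\hfill$\Box$

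\appendix
\section{Two ergodic cylinders with a general contact}\label{cylinders}

Let $N\geq3$, and let $\Omega=\R^N$ or $\R\times\omega$. Consider $V_i=(\R/L_1\Z)\times D_i$ for $i=1,2$, where $D_1,D_2$ are disjoint open sets, compactly contained in a periodicity cell of the cross-section. Assume that $V_1$ and $V_2$ are invariant, that the flow is ergodic on each, and that $q=0$ elsewhere. Assume also that $F(V_1)\neq0$, as is done in the proofs of \cite{EK2}.

\begin{proposition}
If $\overline{D_1}\cap\overline{D_2}=\emptyset$, then $\ell(e)>0$. Suppose instead that the closures meet only at the origin. Suppose that near the origin, in coordinates $(y,z)\in\R^{N-2}\times\R$, one has $D_1=\{z>g_1(y)\}$ and $D_2=\{z<g_2(y)\}$ with $g_1,g_2$ Lipschitz. Put $g=g_1-g_2$. Then, for small $r>0$,
\[
\ell(e)>0\quad\text{if and only if}\quad\int_{|y|<r}\frac{dy}{g(y)}<\infty.
\]
\end{proposition}

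\begin{proof}
Let $d_i$ be the distance to $V_i$, and put $w=d_2/(d_1+d_2)$. This function equals $1$ on $V_1$ and $0$ on $V_2$. It is locally Lipschitz away from the contact line, with $|\nabla w|\leq1/(d_1+d_2)$. In the gap near that line, $d_1+d_2\geq c\,g(y)$. So $w\in\I$ if the closures are disjoint or the integral is finite. Since $\int(q\cdot e)w=F(V_1)$, we conclude by \eqref{test}.

If the integral is infinite, then $g^{-1/2}\notin L^2$. So there is a Borel function $h\geq0$ on $\{|y|<r\}$ with $\int h^2g<\infty$ and $\int h=\infty$. Put $\rho=h(y)$ on $\{|y|<r,\ g_2\leq z\leq g_1\}$ and $\rho=0$ elsewhere. Then $\rho\in L^2$.

Let $E$ be an invariant set of finite perimeter with $F(E)\neq0$. By ergodicity, up to null sets, it contains one $V_i$ and misses the other. By the slicing theorem \cite[Theorem 3.108]{AFP}, almost every closed segment crossing the gap in the $z$ direction meets $\partial^*E$. Projecting along $z$ gives $\int_{\partial^*E}\rho\,d\Hd^{N-1}\geq L_1\int h=\infty$. By \eqref{criterion}, $\ell(e)=0$.
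\end{proof}

If $g(y)$ is comparable to $|y|^\gamma$, the condition is $\gamma<N-2$. Tangent balls have $\gamma=2$, which gives the threshold $N\geq5$ of \cite[Theorems 3 and 4]{EK2}.

\begin{thebibliography}{99}
\small
\bibitem{ABC} G. Alberti, S. Bianchini, G. Crippa, Structure of level sets and Sard-type properties of Lipschitz maps, \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} 12 (2013).
\bibitem{ACMM} L. Ambrosio, V. Caselles, S. Masnou, J.-M. Morel, Connected components of sets of finite perimeter and applications to image processing, \emph{J. Eur. Math. Soc.} 3 (2001), 39--92.
\bibitem{AFP} L. Ambrosio, N. Fusco, D. Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.
\bibitem{AK} D. V. Anosov, A. B. Katok, New examples in smooth ergodic theory. Ergodic diffeomorphisms, \emph{Trans. Moscow Math. Soc.} 23 (1970), 1--35.
\bibitem{Ar} V. I. Arnold, Sur la topologie des \'ecoulements stationnaires des fluides parfaits, \emph{C. R. Acad. Sci. Paris} 261 (1965).
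\bibitem{BH} H. Berestycki, F. Hamel, Front propagation in periodic excitable media, \emph{Comm. Pure Appl. Math.} 55 (2002).
\bibitem{BHN1} H. Berestycki, F. Hamel, N. Nadirashvili, The speed of propagation for KPP type problems. I: Periodic framework, \emph{J. Eur. Math. Soc.} 7 (2005).
\bibitem{BHN2} H. Berestycki, F. Hamel, N. Nadirashvili, Elliptic eigenvalue problems with large drift and applications to nonlinear propagation phenomena, \emph{Comm. Math. Phys.} 253 (2005).
\bibitem{Be} M. Bessa, A generic incompressible flow is topological mixing, \emph{C. R. Math. Acad. Sci. Paris} 346 (2008).
\bibitem{EK1} M. El Smaily, S. Kirsch, The speed of propagation for KPP reaction-diffusion equations within large drift, \emph{Adv. Differential Equations} 16 (2011); arXiv:0909.0985.
\bibitem{EK2} M. El Smaily, S. Kirsch, Front speed enhancement by incompressible flows in three or higher dimensions, arXiv:1307.4106.
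\bibitem{EPT} A. Enciso, D. Peralta-Salas, F. Torres de Lizaur, Helicity is the only integral invariant of volume-preserving transformations, \emph{Proc. Natl. Acad. Sci. USA} 113 (2016); arXiv:1602.04745.
\bibitem{EG} L. C. Evans, R. F. Gariepy, \emph{Measure Theory and Fine Properties of Functions}, CRC Press, 1992.
\bibitem{Fu} B. Fuglede, Extremal length and functional completion, \emph{Acta Math.} 98 (1957).
\bibitem{He} S. Heinze, Large convection limits for KPP fronts, Preprint 21/2005, Max Planck Institute for Mathematics in the Sciences, Leipzig.
\bibitem{KPP} A. N. Kolmogorov, I. G. Petrovsky, N. S. Piskunov, \'Etude de l'\'equation de la diffusion avec croissance de la quantit\'e de mati\`ere et son application \`a un probl\`eme biologique, \emph{Bull. Univ. \'Etat Moscou} A1 (1937).
\bibitem{MT} H. Masur, S. Tabachnikov, Rational billiards and flat structures, in \emph{Handbook of Dynamical Systems}, Vol. 1A, North-Holland, 2002.
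\bibitem{MXYZ} T. McMillen, J. Xin, Y. Yu, A. Zlato\v{s}, Ballistic orbits and front speed enhancement for ABC flows, arXiv:1606.01461.
\bibitem{Mo} R. L. Moore, Concerning triods in the plane and the junction points of plane continua, \emph{Proc. Natl. Acad. Sci. USA} 14 (1928).
\bibitem{NR} A. Novikov, L. Ryzhik, Boundary layers and KPP fronts in a cellular flow, \emph{Arch. Ration. Mech. Anal.} 184 (2007).
\bibitem{Nt} D. Ntalampekos, Monotone Sobolev functions in planar domains: level sets and smooth approximation, arXiv:1911.06619.
\bibitem{Pe} M. M. Peixoto, Structural stability on two-dimensional manifolds, \emph{Topology} 1 (1962).
\bibitem{SW} A.-S. Sznitman, K. Widmayer, On large drift enhancement for the relaxation time of averages, arXiv:2610.12425.
\bibitem{XYZ} J. Xin, Y. Yu, A. Zlato\v{s}, Periodic orbits of the ABC flow with $A=B=C=1$, arXiv:1601.02724.
\bibitem{Zi} W. P. Ziemer, Extremal length and conformal capacity, \emph{Trans. Amer. Math. Soc.} 126 (1967).
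\bibitem{Zl} A. Zlato\v{s}, Sharp asymptotics for KPP pulsating front speed-up and diffusion enhancement by flows, \emph{Arch. Ration. Mech. Anal.} 195 (2010); arXiv:0704.1163.
\end{thebibliography}
\end{document}
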